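\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\Cb}{\overline{\mathbb{C}_+}}
\newcommand{\om}{\omega}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Classification of blowups of the CLM model]{Classification of One-scale and Multi-scale Finite-time Blowups of the Constantin--Lax--Majda Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-time singularities of the 1D Constantin--Lax--Majda model with no symmetry, sign or finite-order assumption on the data. If the initial vorticity is in the Zygmund class $\Lambda^2\supset C^{1,1}$, there are finitely many blowup points, and each carries one self-similar bubble, one collapsing traveling wave, or two colliding traveling waves. This regularity is optimal: for every $r<2$, some datum in $\Lambda^r$ blows up without any asymptotic profile. For smooth data, the complexified solution is a finite sum of simple poles plus a function that is smooth up to the blowup time, and the blowup can be arbitrarily fast. For H\"older data, we find all asymptotic profiles. In both the smooth and the H\"older class, we determine exactly which two-scale exponents occur.
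\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Constantin--Lax--Majda (CLM) model
\begin{equation}\label{eq:CLM}
\om_t=\om\HH(\om),\qquad \HH(\om)(x)=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{\om(y)}{x-y}\dd y,
\end{equation}
a one-dimensional analogue of vortex stretching in the 3D Euler equations. Constantin--Lax--Majda \cite{CLM} solved it in closed form and showed that a singularity forms exactly when $\HH(\om_0)$ is positive at some zero of the initial datum $\om_0$. We ask what this singularity can look like. Throughout, $T$ is the blowup time and $\tau=T-t$.

Elgindi--Jeong \cite{EJ} found smooth and H\"older continuous solutions of the one-scale form $\tau^{-1}\Omega(x/\tau^{c_l})$. They showed that these describe the blowup, up to a bounded remainder, for odd data with one sign on the half-line and a suitable leading term at the origin. Stability was proved in \cite{EGM,CHH}, and pole solutions were studied in \cite{LSS}.

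Motivated in part by the Euler computations of Hou--Huang \cite{HH}, Huang--Qin--Wang \cite{HQW} then constructed two-scale blowups
\begin{equation}\label{eq:ansatz}
\om(x,t)=\tau^{c_\om}\left(\Omega\left(\frac{x-x_0-r(t)\tau^{c_s}}{\tau^{c_l}}\right)+o(1)\right),\qquad c_l>c_s>0 .
\end{equation}
Their main theorem \cite[Theorem 2.3]{HQW} concerns data that are odd, negative for $x>0$, and vanish at the origin to a finite order $2n+1\ge3$. It gives $(c_\om,c_l,c_s)=(-n-\frac12,n,\frac12)$, with $\Omega$ the profile of a traveling wave. They also derived the relation $c_\om+c_l-c_s+1=0$ formally, and sketched further examples with $c_s=1/2$ for less regular data. Silantyev--Lushnikov--Siegel--Ambrose \cite{SLSA} found explicit periodic solutions of non-zero mean with the exponents $(-2,2,1)$. Huang--Tong--Wang \cite{HTW} proved that for a class of degenerate data the outer profile converges to a singular function, and observed two-scale blowups numerically in the model with advection.

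These results treat particular families of data. We give a classification for general data.

\begin{enumerate}
\item For data in the Zygmund class $\Lambda^2$, every blowup point is of one of three types, determined by $\om_0'$ and $\HH(\om_0)'$ at that point (Theorem \ref{thm:resolution}). The datum may vanish to infinite order there. The regularity cannot be lowered to $\Lambda^r$ for any $r<2$ (Example II).
\item For smooth data, $\om+\ii\HH(\om)$ is a finite sum of simple poles plus a function that is smooth up to time $T$ (Theorem \ref{thm:poles}). There is no upper bound on the blowup rate (Example IV).
\item For H\"older data and arbitrary continuous rescalings, the only asymptotic profiles are the traveling wave and an explicit two-parameter family of one-scale profiles (Theorem \ref{thm:rigidity}). All of them occur.
\item A triple of exponents occurs in \eqref{eq:ansatz} for some H\"older datum if and only if $c_s\ge1/2$ and $c_\om=c_s-c_l-1$. For smooth data, the triples that occur are exactly $(-n-\frac12,n,\frac12)$ and $(-n-1,n+1,1)$ with $n=1,2,\dots$ (Theorem \ref{thm:exponents}).
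\end{enumerate}

In \cite{HQW}, the key inequality $\HH(\om_0)''(x_0)>0$ comes from the symmetry and sign conditions. We show that it follows from the fact that $T$ is the \emph{first} blowup time. This fact forces the holomorphic extension of the datum to omit a ray. Such a function cannot approach the tip of the ray faster than quadratically, so at most two poles can collide and $c_s\ge1/2$.

The complex formulation is from \cite{CLM}, and locating the waves by the equation $\HH(\om_0)(X)=2/t$ is an idea of \cite{HQW}. Lemma \ref{lem:limit} contains a form of the Julia--Carath\'eodory theorem. The proof of Theorem \ref{thm:rigidity} is modeled on the convergence-of-types argument of extreme value theory \cite{Gn}. All our arguments use the solution formula, and we make no claim about models with advection.

\section{Classification of blowups of the CLM model}

We call a real function $\om_0$ \emph{admissible} if $\om_0\in L^p(\R)\cap C^\nu(\R)$ for some $1<p<\infty$ and $0<\nu<1$. Here $C^\nu$ consists of the bounded, uniformly H\"older continuous functions, so all $H^1$ data are admissible. By the theorems of M.~Riesz and Privalov, the Cauchy integral
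\[
\eta_0(z)=\frac{\ii}{\pi}\int_\R\frac{\om_0(y)}{z-y}\dd y
\]
is holomorphic in the open upper half-plane $\Cp$, extends to a $C^\nu$ function on $\Cb$ that vanishes at infinity, and equals $\om_0+\ii\HH(\om_0)$ on $\R$. By \cite{CLM}, the solution of \eqref{eq:CLM} is given by
\[
\eta:=\om+\ii\HH(\om)=\frac{\eta_0}{1+\ii t\eta_0/2}.
\]
From now on, $\om_0$ is admissible and the solution blows up. The blowup time and the compact set of blowup points are then given by
\[
\frac2T=\max\{\HH(\om_0)(x):\om_0(x)=0\}>0,\qquad \Sigma=\{x\in\R:\eta_0(x)=2\ii/T\}.
\]
Put
\[
F=\frac2T+\ii\eta_0,\qquad s=s(t)=\frac2t-\frac2T=\frac{2\tau}{tT}.
\]
On $\R$ we have $F=P+\ii\om_0$ with $P=2/T-\HH(\om_0)$, and $\Sigma$ is the zero set of $F$. The solution formula becomes
\begin{equation}\label{eq:formula}
\eta(x,t)=\frac{4\ii}{t^2}\cdot\frac1{s+F(x)}-\frac{2\ii}t .
\end{equation}
In particular, the solution stays bounded away from $\Sigma$.

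We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Powers are principal branches. For non-integer $r$, $\Lambda^r$ is the usual H\"older space. The class $\Lambda^2$ consists of the $f\in C^1$ with $f,f'$ bounded and $|f'(x+h)-2f'(x)+f'(x-h)|\le C|h|$. It contains $C^{1,1}$ and $H^{5/2}$.

\subsection{An omitted ray} The first lemma needs no regularity beyond admissibility.

\begin{lemma}\label{lem:ray}
\begin{enumerate}
\item $F$ omits $(-\infty,0]$ on $\Cp$ and omits $(-\infty,0)$ on $\R$.
\item Let $I\subset\R$ be a compact interval and $\sigma\ge0$. On the closed half-disk in $\Cb$ with diameter $I$,
\[
\tfrac1{64}\min_I|\sigma+F|\le|\sigma+F|\le64\max_I|\sigma+F| .
\]
\item There is $c>0$ such that $|F(x+\ii y)|\ge cy^2$ for $x\in\R$, $0<y\le1$, and $\max_I|F|\ge c|I|^2$ for every compact interval with $|I|\le2$.
\end{enumerate}
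\end{lemma}

\begin{proof}
(1) The set $K=F(\Cb)\cup\{2/T\}$ is compact and contains $0$. Let $b\le0$ be its smallest real element. Since $b$ is not an interior point of $K$, it is not in the open set $F(\Cp)$. Hence $b=F(x)$ for some real $x$, that is, $\om_0(x)=0$ and $\HH(\om_0)(x)=2/T-b$. The definition of $T$ gives $b=0$.

(2) We may assume $\sigma>0$. By (1), both functions $f=(\sigma+F)^{\pm1/4}$ are holomorphic in $\Cp$, are bounded and continuous on $\Cb$, and satisfy $\re f\ge|f|/\sqrt2$. The harmonic measure of $I$ in $\Cp$ is at least $1/2$ on the half-disk. Therefore $|f|\ge\re f\ge2^{-3/2}\min_I|f|$ there. Now take fourth powers.

(3) The function $h=\sqrt F$ is bounded and continuous on $\Cb$, has $\re h\ge0$, and tends to $\sqrt{2/T}$ at infinity. By the Poisson formula,
\begin{equation}\label{eq:poisson}
\frac{\re h(x+\ii y)}y=\frac1\pi\int_\R\frac{\re h(u)}{(x-u)^2+y^2}\dd u .
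\end{equation}
For $y\le1$, the right side is at least its value at $y=1$. That value is a positive continuous function of $x$ with a positive limit at infinity. This proves the first bound. The second follows by applying (2) at the top of the half-disk.
\end{proof}

With more regularity, the omitted ray determines the shape of $F$ near a blowup point.

\begin{lemma}\label{lem:limit}
Suppose that $0\in\Sigma$ and that $\om_0$ agrees with a $\Lambda^2$ function near $0$. Then $F$ is $C^1$ on a neighborhood of $0$ in $\Cb$. With $M(\lambda)=|F(\ii\lambda)|$, as $\lambda\to0+$,
\[
\frac{F(\lambda z)}{M(\lambda)}\longrightarrow F_*(z):=
\begin{cases}zF'(0)/|F'(0)|,&F'(0)\ne0,\\ -z^2,&F'(0)=0,\end{cases}
\]
in $C^1$ on bounded subsets of $\Cb$.
\end{lemma}

\begin{proof}
Split $\om_0$ into a compactly supported $f\in\Lambda^2$ and a function that vanishes near $0$. The Cauchy integral of the second part is holomorphic near $0$. The Poisson integral $u$ of $f$ satisfies $|u_{xyy}|+|u_{yyy}|\le C/y$ \cite[Chapter V, \S4]{St}, and the third derivative of the Cauchy integral of $f$ is $-u_{xyy}+\ii u_{yyy}$. So, for $z=x+\ii y\in\Cp$ near $0$,
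\[
|F'''(z)|\le C/y,\qquad\text{and hence}\qquad |F''(z)|\le C(1+|\log y|).
\]
By the Hardy--Littlewood lemma, $F'$ is $C^{1/2}$ up to the boundary. The case $F'(0)\ne0$ follows at once.

Let $F'(0)=0$, and define $E_\lambda$ by
\begin{equation}\label{eq:E}
\lambda^{-2}F(\lambda z)=\tfrac12F''(\ii\lambda)z^2+E_\lambda(z).
\end{equation}
Then $E_\lambda(0)=E_\lambda'(0)=E_\lambda''(\ii)=0$ and $|E_\lambda'''|\le C/y$. As above, $E_\lambda$ is bounded in $C^{1,1/2}$ on each half-disk, uniformly for small $\lambda$. With $h=\sqrt F$, set
\[
\kappa=\frac1\pi\int_\R\frac{\re h(u)}{u^2}\dd u\in(0,\infty].
\]

If $\kappa=\infty$, then $M(\lambda)/\lambda^2\to\infty$ by \eqref{eq:poisson} and monotone convergence. Thus $F(\lambda z)/M(\lambda)=c_\lambda z^2+o(1)$ locally in $C^1$, and evaluating at $z=\ii$ gives $|c_\lambda|\to1$. By Hurwitz's theorem and Lemma \ref{lem:ray}(1), every subsequential limit $c_*z^2$ omits $(-\infty,0]$ on $\Cp$. This forces $c_*=-1$.

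If $\kappa<\infty$, we use the differentiated Schwarz formula
\[
h'(z)=\frac1{\pi\ii}\int_\R\frac{\re h(u)}{(u-z)^2}\dd u .
\]
For fixed $z\in\Cp$ we have $|u-\lambda z|\ge|u|\im z/|z|$, so $h'(\lambda z)\to-\ii\kappa$ by dominated convergence. Since $h(0)=0$, it follows that $h(\lambda z)/\lambda\to-\ii\kappa z$ and $\lambda^{-2}F(\lambda z)\to-\kappa^2z^2$. Taking $z=\ii$ in \eqref{eq:E} shows that $F''(\ii\lambda)$ is bounded. The family \eqref{eq:E} is therefore locally precompact in $C^1$, and the convergence holds in $C^1$. Dividing by $M(\lambda)/\lambda^2\to\kappa^2$ finishes the proof.
\end{proof}

\subsection{One-scale and two-scale blowups: General case} Let
\[
W(z)=\frac1{1-\ii z},\qquad\text{so that}\qquad W(x)=\frac1{1+x^2}+\ii\frac x{1+x^2}\quad(x\in\R).
\]
This is the complex profile of the traveling waves of \eqref{eq:CLM}.

\begin{theorem}[Resolution into Bubbles]\label{thm:resolution}
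Let $x_0\in\Sigma$, and suppose that $\om_0$ agrees with a $\Lambda^2$ function near $x_0$. Then $x_0$ is isolated in $\Sigma$, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\om_0'(x_0)<0$, and we set $k=1$;
\item[(b)] $\om_0'(x_0)=0$ and $\HH(\om_0)'(x_0)\ne0$, and we set $k=1$;
\item[(c)] $\om_0'(x_0)=\HH(\om_0)'(x_0)=0$, and we set $k=2$.
\end{enumerate}
In case (a), define
\[
B_1(x,t)=\frac{2\ii}{\tau+\frac\ii2T^2\eta_0'(x_0)(x-x_0)} .
\]
In cases (b) and (c), for $t$ close to $T$, the equation $\HH(\om_0)(X)=2/t$ has exactly $k$ solutions $X_j(t)$ near $x_0$, one on each side of $x_0$ if $k=2$. They satisfy $(X_j-x_0)\,\om_0(X_j)<0$. Define
\[
B_j(x,t)=a_jW\left(\frac{x-X_j}{\ell_j}\right),\qquad a_j=\frac4{t^2\om_0(X_j)},\qquad \ell_j=\left|\frac{\om_0(X_j)}{\HH(\om_0)'(X_j)}\right|.
\]
These parameters satisfy, as $t\to T-0$,
\begin{equation}\label{eq:param}
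|X_j-x_0|=\tau^{1/k+o(1)},\qquad X_j'\sim-\frac{X_j-x_0}{k\tau},\qquad \ell_j=o(|X_j-x_0|),\qquad \tau|a_j|\to\infty .
\end{equation}
In all three cases,
\begin{equation}\label{eq:resolution}
\eta(x,t)=\sum_{j=1}^kB_j(x,t)+o\Big(\sum_{j=1}^k|B_j(x,t)|\Big)\qquad\text{as }(x,t)\to(x_0,T-0).
\end{equation}
If $\eta_0$ is $C^2$ near $x_0$ in case (c), then $\om_0''(x_0)=0$ and $\HH(\om_0)''(x_0)>0$.
\end{theorem}

\begin{proof}
Let $x_0=0$ and use Lemma \ref{lem:limit}. The point is isolated because $F_*(\pm1)\ne0$. If $\om_0'(0)=\im F'(0)$ were positive, $F_*$ would take the value $-1$ in $\Cp$, contrary to Hurwitz's theorem and Lemma \ref{lem:ray}(1). So the three cases are exhaustive.

In case (a), $F'(0)$ is not real, so $L=2\tau/T^2+F'(0)x$ satisfies $|L|\asymp\tau+|x|$. Hence $(s+F)/L\to1$. Since $B_1=4\ii/(T^2L)$ tends to infinity, \eqref{eq:resolution} follows from \eqref{eq:formula}.

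In cases (b) and (c), $F_*$ is $\pm z$ or $-z^2$. Evaluate the $C^1$ limit at $z=\pm1$. We find that $P(x)$ has the sign of $F_*(x)$ for small $x\ne0$, and that
\begin{equation}\label{eq:local}
|P(x)|\sim M(|x|),\qquad \frac{xP'(x)}{P(x)}\to k,\qquad \om_0=o(|P|),\qquad \om_0'=o(|P'|)\qquad(x\to0).
\end{equation}
Thus $P$ is strictly monotone on each side of $0$, and $|P(x)|=|x|^{k+o(1)}$. The equation $\HH(\om_0)(X)=2/t$ reads $P(X)=-s$, so it has exactly $k$ small solutions, and $P'(X_j)\sim-ks/X_j$.

Suppose $X_j>0$, so that $F_*=-z^k$. On the segment from $1$ to $1+\ii/2$ we have $\re F_*\le-3/4$, and $\im F_*<0$ at the upper end. For $t$ close to $T$, $F(X_jz)$ therefore has negative real part on this segment and negative imaginary part at the upper end. By Lemma \ref{lem:ray}(1), its imaginary part cannot vanish on the segment. Hence $\om_0(X_j)<0$. The case $X_j<0$ follows from the symmetry $\om(x)\mapsto-\om(-x)$.

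Now \eqref{eq:param} follows from \eqref{eq:local} and $P'(X_j)X_j'=-s'$. In case (c), Lemma \ref{lem:ray}(3) and \eqref{eq:local} give $P(x)\le-cx^2$ near $0$. Together with $\om_0=o(|P|)$, this proves the last sentence of the theorem.

It remains to prove \eqref{eq:resolution}. Let $L_j(x)=\ii\om_0(X_j)+P'(X_j)(x-X_j)$. Since $\om_0(X_j)P'(X_j)>0$, we have $B_j=4\ii/(t^2L_j)$. Moreover $L_j\to0$, so the last term of \eqref{eq:formula} is negligible. We must show that
\begin{equation}\label{eq:goal}
\frac1{s+F}-\sum_j\frac1{L_j}=o\Big(\sum_j\frac1{|L_j|}\Big).
\end{equation}
The functions $s+F$ and $L_j$ agree at $X_j$, and $|L_j|\ge|P'(X_j)||x-X_j|$. Hence
\begin{equation}\label{eq:lin}
\left|\frac{s+F(x)}{L_j(x)}-1\right|\le\sup_{u\text{ between }x\text{ and }X_j}\left|\frac{F'(u)}{P'(X_j)}-1\right| .
\end{equation}
In case (b), the right side tends to $0$, which proves \eqref{eq:goal}.

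In case (c), write $X_-<0<X_+=:\lambda$ and $\xi=x/\lambda$. Then $s\sim M(\lambda)$, so $(s+F(\lambda\xi))/s\to1-\xi^2$ locally in $C^1$. Consequently
\[
X_-/\lambda\to-1,\qquad \lambda P'(X_\pm)/s\to\mp2,\qquad \om_0(X_\pm)/s\to0 .
\]
It suffices to check \eqref{eq:goal} along sequences $(x,t)\to(0,T)$ on which $\xi$ has a limit $\xi_*\in[-\infty,\infty]$.
\begin{itemize}
\item If $\xi_*$ is finite and not $\pm1$, then $s/L_\pm\to1/(2(1\mp\xi_*))$. These two limits add up to $1/(1-\xi_*^2)$, the limit of $s/(s+F)$.
\item If $\xi_*=\pm1$, then $(s+F)/L_\pm\to1$ by \eqref{eq:lin}, and $L_\pm/L_\mp\to0$.
\item If $\xi_*$ is infinite, then $\xi s/L_\pm\to\mp1/2$. Integrating $xP'/P\ge3/2$ gives $|P(x)|\ge cs|\xi|^{3/2}$, so $\xi s/(s+F)\to0$.
\end{itemize}
Each time \eqref{eq:goal} holds.
\end{proof}

If $\om_0\in\Lambda^2$, the theorem applies at every point of the compact set $\Sigma$, which is therefore finite. Cases (a) and (c) both require $\om_0$ to change sign. So a $\Lambda^2$ datum of one sign can only blow up as in case (b), and always faster than $1/\tau$.

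The two waves in case (c) need not have comparable widths. Take a Schwartz function with $x\om_0(x)<0$ for $x\ne0$ and $\int y^{-2}\om_0(y)\dd y=0$, equal to $-e^{-1/x}$ for small $x>0$ and to $e^{-1/x^2}$ for small $x<0$. Then $\Sigma=\{0\}$ and case (c) holds. The blowup has three scales: $|X_\pm|\asymp\tau^{1/2}$, while $\log(1/\ell_+)\asymp\tau^{-1/2}$ and $\log(1/\ell_-)\asymp\tau^{-1}$.

\subsection{Two-scale blowup: Finite-order case} When $\om_0$ vanishes to finite order, the parameters follow power laws.

\begin{corollary}[Two-scale Blowup: Finite Order]\label{cor:finite}
In case (b) or (c), suppose that $\om_0$ is $C^{m+1}$ near $x_0$ and that its first non-zero derivative at $x_0$ has order $m\ge2$. If $k=2$, then $m$ is odd. The quantities
\[
(X_j-x_0)\,\tau^{-1/k},\qquad a_j\,\tau^{m/k},\qquad \ell_j\,\tau^{-(m-k+1)/k}
\]
have finite non-zero limits as $t\to T-0$. Uniformly for bounded real $z$,
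\[
\eta(X_j+\ell_jz,t)=a_jW(z)+O(1/\tau).
\]
\end{corollary}

\begin{proof}
Let $x_0=0$. The function $F$ is $C^2$ near $0$, and $P^{(k)}(0)\ne0$ by Theorem \ref{thm:resolution}. The three limits follow from $P(X_j)=-s$ and Taylor's formula. If $k=2$, then $\om_0$ changes sign at $0$, so $m$ is odd.

At $x=X_j+\ell_jz$ we have $s+F-L_j=O(|X_j|^{m-1}\ell_j+\ell_j^2)$, with $\ell_j\asymp|X_j|^{m-k+1}$. Also $|L_j|\ge|\om_0(X_j)|\asymp|X_j|^m$, and $m>k$. Therefore
\[
\frac1{s+F}-\frac1{L_j}=O\big(|X_j|^{-k}+|X_j|^{2-2k}\big)=O(1/\tau).\qedhere
\]
\end{proof}

For $k=2$ and $m=2n+1$, this gives the blowups of \cite[Theorem 2.3]{HQW} without the symmetry and sign conditions. With the time-dependent amplitude and width used here, the relative error is $O(\tau^{n-1/2})$, compared with $O(\tau^{1/2})$ there.

\subsection{Non-smooth initial data} We return to general admissible data. Let $N:\R\to\C$ be continuous, not identically zero, and vanishing at infinity. We call $N$ an \emph{asymptotic profile} of the solution if there are continuous functions $A>0$, $\ell>0$ and $X$ on some $[t_0,T)$ such that $A(t)\to\infty$ and
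\begin{equation}\label{eq:profile}
\frac1{A(t)}\,\eta\big(X(t)+\ell(t)z,t\big)\longrightarrow N(z)\qquad\text{locally uniformly on }\R .
\end{equation}
No power laws are assumed. To \emph{normalize} means to multiply $A$ and $\ell$ by positive constants and to add a constant multiple of $\ell$ to $X$.

Each bubble in Theorem \ref{thm:resolution} gives an asymptotic profile. In case (c), this uses that near one wave the other has size $O(1/\tau)$, which is $o(|a_j|)$.

\begin{theorem}[Rigidity of Profiles]\label{thm:rigidity}
Suppose that \eqref{eq:profile} holds. Then $\ell\to0$ and $X$ tends to some $x_0\in\Sigma$. After a normalization, one of the following holds.
\begin{enumerate}
\item[(i)] For some $0<\alpha<2$ and $|\theta|<\pi(1-\alpha/2)$,
\[
N(z)=N_{\alpha,\theta}(z):=\frac{2\ii}{1+e^{\ii\theta}(-\ii z)^\alpha},\qquad A\sim\frac1\tau,\qquad \ell=\tau^{1/\alpha+o(1)},\qquad X-x_0=o(\ell).
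\]
\item[(ii)] $N=\pm W$, $\tau A\to\infty$, $\ell=o(|X-x_0|)$, and
\[
x_0-X(t)\sim\pm\frac12\int_t^TA(t')\ell(t')\dd t',\qquad |X(t)-x_0|\le C\tau^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Convergence in the half-plane.} Put
\begin{equation}\label{eq:G}
\mu(t)=\frac4{t^2A(t)},\qquad G_t(z)=\frac{s(t)+F(X(t)+\ell(t)z)}{\mu(t)} .
\end{equation}
By \eqref{eq:formula}, $\ii/G_t\to N$ locally uniformly on $\R$. By Lemma \ref{lem:ray}(2), the functions $1/G_t$ are uniformly bounded on each half-disk for $t$ close to $T$. The two-constants theorem, applied to $1/G_t-1/G_{t'}$ on a half-disk of twice the radius, shows that they converge locally uniformly on $\Cb$.

So $N$ extends to a non-constant function that is continuous on $\Cb$ and holomorphic in $\Cp$. By Hurwitz's theorem, $G=\ii/N$ is holomorphic in $\Cp$ and omits $(-\infty,0]$ there, and $G_t\to G$ locally uniformly in $\Cp$. Since $N$ is finite, $G$ cannot tend to $0$ at a point of $\R$.

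We have $F(X+\ii\ell)=\mu G_t(\ii)-s\to0$. Hence $\ell\to0$, $X$ is bounded, and all cluster points of $X$ lie in $\Sigma$. The cluster set is connected, and $\Sigma$ contains no interval by Lemma \ref{lem:ray}(3). So $X\to x_0\in\Sigma$.

\emph{Step 2: A differential equation for $G$.} For a map $g(z)=\lambda z+u$ with $\lambda>0$ and $u\in\R$, let $|g|$ be the hyperbolic distance from $\ii$ to $g(\ii)$. The sets $\{|g|\le\delta\}$ are compact. For $t\le t'$, let $g_{t,t'}(z)=(X(t')-X(t)+\ell(t')z)/\ell(t)$. Then
\begin{equation}\label{eq:cocycle}
G_t\circ g_{t,t'}=\frac{\mu(t')}{\mu(t)}\,G_{t'}+\frac{s(t)-s(t')}{\mu(t)} .
\end{equation}
Suppose that $g_{t,t'}\to g$ along a sequence with $t\to T$. Evaluating \eqref{eq:cocycle} at two points where $G$ takes different values shows that both coefficients converge. Thus
\begin{equation}\label{eq:sym}
G\circ g=c_1G+c_0,\qquad c_1>0,\quad c_0\ge0,
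\end{equation}
and $c_1,c_0$ are determined by $g$.

For fixed $t$, the quantity $|g_{t,t'}|$ is continuous in $t'$, starts at $0$, and tends to infinity because $\ell\to0$. So \eqref{eq:sym} has a solution with $|g|=\delta$ for every $\delta>0$. Choose solutions $g_n(z)=z+\eps_n(p_nz+q_n)$ with $\eps_n\to0+$ and $(p_n,q_n)\to(p,q)$ on the unit circle. Each quotient $(G\circ g_n-G)/\eps_n$ lies in the real span of $G$ and $1$, and hence so does the limit:
\[
(pz+q)G'=\alpha G+\beta,\qquad \alpha,\beta\in\R .
\]

If $p=0$ and $\alpha\ne0$, then $G=d+Ce^{\alpha z/q}$ with $C\neq0$. This takes every value except $d$ in $\Cp$, which is impossible. If $p=\alpha=0$, then $G$ is affine with real slope and has no zero in $\Cb$. After a normalization,
\begin{equation}\label{eq:wave}
G=\pm(z+\ii).
\end{equation}
If $p\ne0$, a translation and a division reduce the equation to $zG'=\alpha G+\beta$. Its non-constant solutions are
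\begin{align}
G&=\beta\log z+d,&&\beta\in\R\setminus\{0\},\quad d\in\C,\label{eq:log}\\
G&=d+C(-\ii z)^\alpha,&&\alpha\neq0,\quad d\in\R,\quad C\in\C\setminus\{0\}.\label{eq:power}
\end{align}
In \eqref{eq:power}, $\alpha>0$ because $N$ vanishes at infinity. Since $G$ has no real zero, $d\ne0$, and $G'$ is not real when $\alpha=1$.

\emph{Step 3: Iteration.} We solve \eqref{eq:sym} in each case, ignoring at first the sign of $c_0$.
\begin{itemize}
\item For \eqref{eq:wave}, comparing slopes and imaginary parts gives $g(z)=z+u$, $c_1=1$, $c_0=\pm u$.
\item For \eqref{eq:log}, comparing $G''/G'$ on both sides gives $g(z)=\lambda z$. Then $c_1=1$ and $c_0=\beta\log\lambda$.
\item For \eqref{eq:power}, we again get $g(z)=\lambda z$. This follows from $G''/G'$ if $\alpha\ne1$, and from $G'\notin\R$ if $\alpha=1$. Then $c_1=\lambda^\alpha$ and $c_0=d(1-\lambda^\alpha)$.
\end{itemize}
In each case there are two solutions with $|g|=1$, and their constants $c_0$ are non-zero with opposite signs. So exactly one of them, $g_*$, has $c_0\ge0$. Call its constants $c_1^*$ and $c_0^*>0$.

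Let $t^+$ be the first time after $t$ with $|g_{t,t^+}|=1$. By compactness, as $t\to T-0$,
\begin{equation}\label{eq:step}
g_{t,t^+}\to g_*,\qquad \frac{\mu(t^+)}{\mu(t)}\to c_1^*,\qquad \frac{s(t)-s(t^+)}{\mu(t)}\to c_0^* .
\end{equation}
The iterates $t_1=t$, $t_{n+1}=t_n^+$ increase to $T$, by the continuity of $X$ and $\ell$. In the cases \eqref{eq:log} and \eqref{eq:power}, $g_*(z)=e^{\pm1}z$. Since $\ell\to0$, we must have $g_*(z)=z/e$, and so $\ell(t_n)=e^{-n+o(n)}$.

In the case \eqref{eq:log}, $\mu(t_n)=e^{o(n)}$. But the H\"older continuity of $F$ gives $\mu\,|G_t(2\ii)-G_t(\ii)|\le C\ell^\nu$, while $G(2\ii)\ne G(\ii)$. So this case does not occur.

In the case \eqref{eq:power}, $c_0^*=d(1-e^{-\alpha})$ gives $d>0$. The closed sector $\{C(-\ii z)^\alpha:z\in\Cb\}$ misses $-d$, and hence the whole negative axis. This is the condition $|\theta|+\alpha\pi/2<\pi$ for $\theta=\arg C$. Normalize so that $d=|C|=1/2$; then $N=N_{\alpha,\theta}$. Summing \eqref{eq:step} over the iterates, along which $\mu$ and $\ell$ decay geometrically, we get
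\[
s(t)\sim\frac{c_0^*\,\mu(t)}{1-c_1^*}=\frac{\mu(t)}2,\qquad |X(t)-x_0|\le\sum_n|X(t_{n+1})-X(t_n)|=o(\ell(t)).
\]
The first relation says that $\tau A\to1$. It also gives $s(t_n)=e^{-\alpha n+o(n)}$. Both $\ell$ and $s$ vary by bounded factors on $[t_n,t_{n+1}]$, so $\ell=\tau^{1/\alpha+o(1)}$. This is (i).

In the case \eqref{eq:wave}, $N=\pm W$ and $g_*(z)=z\pm c_0^*$. Every solution of \eqref{eq:sym} is a translation with $c_1=1$. By compactness, $\ell(t')\sim\ell(t)$ and $\mu(t')\sim\mu(t)$ uniformly for $t'\in[t,t^+]$. Using \eqref{eq:step} and $s'=-2/t^2$, we obtain
\[
X(t^+)-X(t)\sim\pm c_0^*\ell(t)\sim\pm\frac{\ell(t)}{\mu(t)}\big(s(t)-s(t^+)\big)\sim\pm\frac12\int_t^{t^+}A\ell\dd t' .
\]
Summing over the iterates gives the formula for $x_0-X$. Keeping only the first $n$ steps shows that $|X-x_0|/\ell$ and $s/\mu$ both have lower limit at least $nc_0^*$, for every $n$. So both tend to infinity.

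Finally, $F(X(t'))=\mu(t')G_{t'}(0)-s(t')$ and $G_{t'}(0)\to\pm\ii$. Hence $|F(X(t'))|\le2s(t)$ for all $t'\in[t,T)$, once $t$ is close to $T$. The points $X(t')$ cover the interval between $x_0$ and $X(t)$. Lemma \ref{lem:ray}(3) now gives $c|X(t)-x_0|^2\le2s(t)$. This is (ii).
\end{proof}

\subsection{On the blowup rates} We say that a triple with $c_\om<0$ and $c_l>c_s>0$ \emph{occurs} if some solution satisfies \eqref{eq:ansatz} in the following sense:
\begin{itemize}
\item $\Omega$ is continuous, not identically zero, and vanishes at infinity;
\item the error is $o(1)$ uniformly when the argument of $\Omega$ is bounded;
\item $r\in C([t_0,T])\cap C^1([t_0,T))$, $r(T)\ne0$, and $\tau r'(t)\to0$.
\end{itemize}
The last condition allows every $r\in C^1([t_0,T])$ with $r(T)\neq0$. Nothing is assumed about $\HH(\om)$.

\begin{theorem}[Range of Two-scale Exponents]\label{thm:exponents}
\begin{enumerate}
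\item A triple $(c_\om,c_l,c_s)$ occurs for some admissible datum if and only if
\[
c_s\ge\tfrac12\qquad\text{and}\qquad c_\om+c_l-c_s+1=0 .
\]
The profile $\Omega$ is always a translate and rescaling of $\pm1/(1+z^2)$.
\item It occurs for some admissible $C^\infty$ datum if and only if it is $(-n-\frac12,n,\frac12)$ or $(-n-1,n+1,1)$ for an integer $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:ansatz} holds. Let $A=\tau^{c_\om}$, $\ell=\tau^{c_l}$, $X=x_0+r\tau^{c_s}$, and define $\mu$ and $G_t$ by \eqref{eq:G}. We first show that \eqref{eq:profile} holds.

We have $X'\sim-c_sr(T)\tau^{c_s-1}$. Thus $\Delta=\ell s'/X'$ has a fixed sign, and $|\Delta|\asymp\tau^{c_l-c_s+1}=o(s)$. For bounded real $u$, define $t_u$ by $s(t_u)=s(t)+u\Delta$. Then $A(t_u)\sim A(t)$, $\ell(t_u)\sim\ell(t)$, and $X(t_u)=X(t)+(u+o(1))\ell(t)$. Write $G_t(z)=p+\ii q$ and $\eps=\Delta/\mu$. The real part of \eqref{eq:formula} at the point $(X(t)+\ell(t)z,t_u)$, together with \eqref{eq:ansatz}, gives
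\[
\frac q{(p+\eps u)^2+q^2}\longrightarrow\Omega(z-u)\qquad\text{locally uniformly in }(z,u)\in\R^2 .
\]
The reciprocal of the left side is the quadratic polynomial $q+(\eps^2/q)(u+p/\eps)^2$ in $u$. It converges on an interval where $\Omega(z-u)\ne0$, so its coefficients converge. The limit polynomial $Q$ satisfies $Q(u)\Omega(z-u)=1$ for all $u$. Hence $Q$ has no real zero and is not constant, so it has degree two.

The leading coefficient, the vertex and the value at the vertex therefore converge as well. We obtain $q\to q_*\ne0$, $\eps\to\eps_*\ne0$ and $-p/\eps\to z-z_*$, where $z_*$ is the maximum point of $|\Omega|$. The argument applies equally along sequences $z_n\to z$. So $G_t(z)\to-\eps_*(z-z_*)+\ii q_*$ locally uniformly, and \eqref{eq:profile} holds.

Since $|X-x_0|/\ell\to\infty$, we are in case (ii) of Theorem \ref{thm:rigidity}. This gives the form of $\Omega$, the relation $c_s=c_\om+c_l+1$, and the bound $c_s\ge1/2$.

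Now let $\om_0$ be smooth. After the normalization in (ii), $G_t(0)\to\pm\ii$ and $\mu=o(s)$. Therefore
\[
P(X)\sim-s,\qquad |\om_0(X)|\sim\mu\asymp\tau^{-c_\om},\qquad \om_0(X)=o(|P(X)|).
\]
The last relation excludes case (a) of Theorem \ref{thm:resolution}. The first then gives $|X-x_0|^k\asymp\tau$, so $c_s=1/k$. The second shows that $\om_0$ vanishes at $x_0$ to the finite order $m=-kc_\om$. Here $m\ge2$, and $m$ is odd if $k=2$, by Corollary \ref{cor:finite}. This leaves only the triples listed in (2).

Conversely, all triples in (1) occur by Example III below. The triple $(-n-\frac12,n,\frac12)$ occurs for $\om_0=-x^{2n+1}e^{-x^2}$, by \cite{HQW} or by Corollary \ref{cor:finite} and \eqref{eq:param}. The triple $(-n-1,n+1,1)$ occurs by Example IV.
\end{proof}

\section{Poles and examples}

\subsection{Pole dynamics} Smooth data need not continue analytically across $\R$. Nevertheless, the singular part of the solution is exactly rational in $x$.

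We use the Malgrange preparation and division theorems \cite[Theorems 7.5.5 and 7.5.6]{Ho}. Let $f(x,s)$ be smooth and complex-valued near $(0,0)$, and let $f(\cdot,0)$ vanish to order exactly $k$ at $0$. Then, near $(0,0)$, we have $f=U\Pi$, where $U$ is smooth and non-zero, $\Pi$ is a monic polynomial of degree $k$ in $x$ with coefficients smooth in $s$, and $\Pi(x,0)=x^k$. Moreover, every smooth function can be written near $(0,0)$ as $V\Pi+Q$, where $V$ is smooth and $Q$ is a polynomial in $x$ of degree less than $k$ with coefficients smooth in $s$.

\begin{theorem}[Pole Decomposition]\label{thm:poles}
Let $\om_0$ be admissible and $C^\infty$. Let $B_1,\dots,B_J$ be the bubbles of Theorem \ref{thm:resolution} at all points of $\Sigma$. Then there is $t_0<T$ such that, for $t\in[t_0,T)$,
\[
\eta(x,t)=\sum_{j=1}^J\frac{R_j(t)}{x-Z_j(t)}+\rho(x,t),\qquad \im Z_j(t)<0,
\]
where $\rho$ is bounded and belongs to $C^\infty(\R\times[t_0,T])$. As $t\to T-0$, we have $R_j/(x-Z_j)\sim B_j(x,t)$ uniformly in $x\in\R$.
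\end{theorem}

\begin{proof}
Consider one blowup point, say $x_0=0$. The function $F$ is smooth on $\R$ and, by Theorem \ref{thm:resolution}, vanishes at $0$ to order exactly $k$. Write $s+F=U\Pi$ and $1/U=V\Pi+Q$. Then, near $(x,s)=(0,0)$,
\begin{equation}\label{eq:div}
\frac1{s+F}=\frac Q\Pi+V,\qquad Q(0,0)=\frac1{U(0,0)}=\frac{k!}{F^{(k)}(0)} .
\end{equation}
The roots $Z_j$ of $\Pi$ tend to $0$ with $s$. For $s>0$ they are not real, by Lemma \ref{lem:ray}(1). Logarithmic differentiation gives
\begin{equation}\label{eq:logder}
\sum_{j=1}^k\frac1{x-Z_j}=\frac{F'(x)}{s+F(x)}+O(1).
\end{equation}

In case (a), take $x=0$ to get $Z_1\sim-s/F'(0)$. In cases (b) and (c), take $x=X_j$, where the right side of \eqref{eq:logder} is $(1+o(1))/(\ii\ell_j)$. Some root must then lie within $3\ell_j$ of $X_j$. For $k=2$, the two roots found in this way are distinct, because $\ell_j=o(|X_1-X_2|)$. For the same reason, the distant root contributes only $o(1/\ell_j)$ to \eqref{eq:logder}. Thus, with a suitable labeling,
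\[
Z_j=X_j-\ii\ell_j+o(\ell_j).
\]

The residue of $Q/\Pi$ at $Z_j$ is $Q(Z_j,s)/\Pi_x(Z_j,s)$. For $k=1$ it tends to $1/F'(0)$. For $k=2$ we have $\Pi_x(Z_j,s)\sim2X_j$ and $F''(0)=P''(0)$, so it is asymptotic to $1/(P''(0)X_j)\sim1/P'(X_j)$. Let $R_j$ be $4\ii/t^2$ times this residue. In every case, $R_j$ is asymptotic to the residue of $B_j$, and $Z_j$ differs from the pole of $B_j$ by $o(|\im Z_j|)$. This proves that $\im Z_j<0$ and that $R_j/(x-Z_j)\sim B_j$ uniformly.

Each function $Q/\Pi$ is smooth up to $s=0$ away from its own blowup point, and $1/(s+F)$ is smooth up to $s=0$ away from $\Sigma$. By \eqref{eq:formula} and \eqref{eq:div}, the remainder $\rho$ is smooth on $\R\times[t_0,T]$. It is bounded because $F\to2/T$ at infinity.
\end{proof}

The next three examples share one construction. Let $\Phi$ be holomorphic in $\Cp$ and continuous on $\Cb$, with $\Phi(0)=0$ and $\Phi\notin(-\infty,0]$ elsewhere. Suppose that $\eta_0=2\ii/(1+\Phi)$ is H\"older continuous on $\R$ and decays like a power of $|z|$. Then $\eta_0$ lies in a Hardy space with exponent $p\in(1,\infty)$, so it is the Cauchy integral of the admissible datum $\om_0=\re\eta_0$. We have $T=1$, $\Sigma=\{0\}$, and
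\[
\eta(z,t)=\frac{2\ii}{\tau+\Phi(z)} .
\]

\subsection{Example I: All one-scale profiles} Let $0<\alpha<2$, $|\theta|<\pi(1-\alpha/2)$, and $\Phi=e^{\ii\theta}(-\ii z)^\alpha$. Then
\[
\eta(x,t)=\tau^{-1}N_{\alpha,\theta}(x/\tau^{1/\alpha}).
\]
So every profile in Theorem \ref{thm:rigidity}(i) occurs. For $\theta=0$, these are the odd solutions discussed in \cite{EJ} and \cite[Section 2.5]{HQW}.

\subsection{Example II: Blowup without a profile} Let $1<\alpha<2$ and $0<\eps<e^{-\pi/2}\pi(1-\alpha/2)$, and take
\[
\Phi(z)=(-\ii z)^\alpha\exp\big(\eps(-\ii z)^{\ii}\big).
\]
Since $|(-\ii z)^\ii|\le e^{\pi/2}$, we have $|\Phi|\asymp|z|^\alpha$ and $\sup|\arg\Phi|<\pi$. Also $|\Phi^{(j)}(z)|\le C|z|^{\alpha-j}$ for $j=1,2$. Hence $\om_0\in\Lambda^\alpha\cap H^1$ and $|\eta|\le C/\tau$.

Suppose that this solution had an asymptotic profile. The bound on $\eta$ excludes case (ii) of Theorem \ref{thm:rigidity}. In case (i), Step 1 of that proof and $X=o(\ell)$ give $\Phi(\ell z)/\tau\to e^{\ii\theta}(-\ii z)^{\alpha'}$ locally uniformly in $\Cp$, for some $\alpha'$ and $\theta$. Taking logarithmic derivatives at $z=\ii$, we get
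\[
\alpha+\ii\eps\,\ell(t)^{\ii}\longrightarrow\alpha' .
\]
This is impossible, because $\ell$ is continuous and tends to $0$. Together with Theorem \ref{thm:resolution}, we conclude that \emph{all blowups from admissible data in $\Lambda^r$ have an asymptotic profile if and only if $r\ge2$.}

\subsection{Example III: All two-scale exponents} Given $c_l>c_s\ge1/2$, put $\alpha=1/c_s\le2$ and $v(x)=|x|^{c_l/c_s}e^{-x^2}$. Define
\[
w(z)=z-\frac1\pi\int_\R\frac{v(y)}{z-y}\dd y,\qquad \Phi=-w^\alpha .
\]
Since $c_l/c_s>1$, the function $w-z$ is $C^1$ on $\Cb$ and is bounded together with its derivative. On $\R$ we have $w=x-\HH(v)+\ii v$. Thus $w(0)=0$, and
\[
\kappa:=w'(0)=1+\frac1\pi\int_\R\frac{v(y)}{y^2}\dd y>0 .
\]
Away from $0$ we have $\im w>0$, so $w^\alpha\notin[0,\infty)$. Hence $\Phi$ has the required properties.

Let $X(t)$ be the small solution of $\re w(X)=\tau^{c_s}$, and let $\ell=v(X)/\kappa$. Then $X\sim\tau^{c_s}/\kappa$, $X'\sim-c_sX/\tau$, and $v(X)\sim\kappa^{-c_l/c_s}\tau^{c_l}=o(\tau^{c_s})$. For bounded real $z$,
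\[
w(X+\ell z)=\tau^{c_s}+v(X)\big(z+\ii+o(1)\big).
\]
Raising this to the power $\alpha$ gives
\[
\eta(X+\ell z,t)=-\frac{2\tau^{c_s-1}}{\alpha\,v(X)}\big(W(z)+o(1)\big).
\]
So \eqref{eq:ansatz} holds with $c_\om=c_s-c_l-1$. The profile $+W$ is obtained by the reflection $\om(x)\mapsto-\om(-x)$.

\subsection{Example IV: Smooth data with a prescribed rate} Let $\varphi$ be smooth near $0$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi(\tau)>0$ for $\tau>0$. We construct a datum $\om_0\in\bigcap_jH^j(\R)$ with $T=1$ and
\begin{equation}\label{eq:rate}
\|\om(\cdot,t)\|_{L^\infty}\sim\frac1{\varphi(T-t)} .
\end{equation}
For small $\delta>0$, the smooth arc
\[
\Gamma(t)=-\frac{4\varphi(1-t)}{t^2}+\frac{2\ii}t,\qquad |t-1|\le\delta,
\]
meets the ray $\ii[2,\infty)$ only at $2\ii$, where its tangent is vertical. Complete it to a smooth Jordan curve that passes through $0$ and has no other point on the ray. Let $\eta_0$ map $\Cp$ conformally onto the interior of this curve, with $\eta_0(0)=2\ii$ and $\eta_0(\infty)=0$.

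By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, a conformal map of the disk onto the interior of a smooth Jordan curve is smooth on the closed disk and has non-vanishing derivative there. Hence $\eta_0$ is smooth on $\Cb$, $\eta_0'(0)\ne0$, and $\eta_0^{(j)}(z)=O(|z|^{-1-j})$ at infinity. So $\om_0=\re\eta_0$ lies in every $H^j$, and $\HH(\om_0)=\im\eta_0$.

By the choice of the curve, $T=1$, $\Sigma=\{0\}$, and $\eta_0'(0)$ is purely imaginary. We are therefore in case (b) of Theorem \ref{thm:resolution}. There $\eta_0(X_1(t))=\Gamma(t)$, so $a_1(t)=-1/\varphi(1-t)$, and \eqref{eq:rate} follows from \eqref{eq:resolution}.

For $\varphi(\tau)=\tau^{n+1}$, the datum vanishes at $0$ to order $n+1$, and Corollary \ref{cor:finite} gives the triple $(-n-1,n+1,1)$. Functions $\varphi$ that vanish to infinite order give blowup faster than any prescribed continuous rate.

\end{document}
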